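\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\title{Real Solitons of a Heisenberg-Like Model\\ on the Triangular Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct multi-soliton and elliptic solutions of Vekslerchik's vector model on the triangular lattice with real unit spins, covering every spin dimension $d\ge2$. We also show that the restriction previously imposed on the anisotropy constants is not necessary for the existence of solitons.
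\end{abstract}

\section{Introduction}

Vekslerchik \cite{V19} introduced a model on the triangular lattice with the nearest-neighbour action
\begin{gather}\label{action}
\mathcal S=\sum_{n}\sum_{i=1}^3 J_i\ln\big|1+K_i\langle q(n)-q(n+e_i),\,r(n)-r(n+e_i)\rangle\big|,
\qquad \langle q,r\rangle=1 .
\end{gather}
Its logarithmic interaction is related to that of the Ishimori chain \cite{I82} and of the honeycomb model of \cite{V16}. He found Toeplitz, dark-soliton and bright-soliton solutions with $q,r\in\R^2$ under two restrictions,
\begin{gather}
J_1+J_2+J_3=0,\label{resJ}\\
K_i=\frac1{4\sinh^2\kappa_i},\qquad \kappa_1+\kappa_2+\kappa_3=0 .\label{resK}
\end{gather}

Three problems were left open in \cite{V19}. The solutions were confined to two-component vectors. They all become trivial under the reductions $r=q$ and $r=q^*$, which turn \eqref{action} into a model of classical unit spins. Finally, it was not known whether solitons require \eqref{resJ} and \eqref{resK}. We know of no later work on these problems. Here we obtain the following results, for nonzero $J_i$ and positive $K_i$.
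\begin{itemize}
\item For all couplings satisfying \eqref{resJ} and \eqref{resK}, there are nontrivial solutions with unit spins in $\R^d$ for every $d\ge2$. They include $N$-soliton solutions for $d\ge 2N+1$ (for generic such couplings also $d=2N$) and elliptic waves for $d=2$. This covers both reductions.
\item Restriction \eqref{resK} is not necessary. For any $K_i$ that violate it and are not all equal, there are $J_i$ for which the model with $q,r\in\R^2$ has solitons. Some $K_i$ that violate it also admit solitons on the ordinary sphere.
\item Restriction \eqref{resJ} is necessary for solitons of the $\tanh$--$\sech$ form specified in Section~\ref{sec:free}.
\end{itemize}

Our auxiliary system is a form of the discrete Neumann system of Veselov \cite{Ve87} and Moser and Veselov \cite{MV91}. Its commuting maps, and their links with confocal billiards and the lattice KdV equation, are known (see, e.g., \cite{CX12,S15}). So is the passage from four-point equations, in particular Moutard equations, to equations on the star of a vertex \cite{A01,BS07,DNS07}, which is also the strategy of \cite{V19}. The new point is that, for the matrices \eqref{MN} below, the discrete Neumann system implies the field equations of \eqref{action}, and does so in two different ways.

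Section~\ref{sec:model} puts the model in spin form. Section~\ref{sec:ansatz} contains the auxiliary system and the main proposition. Explicit solutions are derived in Section~\ref{sec:sol}, and the limits of the results are discussed in the conclusion.

\section{The model}\label{sec:model}

The sites are $n=\sum_i n_ie_i$, where $n_i\in\mathbb Z$ and $e_1+e_2+e_3=0$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, the $J_i$ are real and nonzero, and $K_i>0$. Couplings satisfying \eqref{resJ} and \eqref{resK} are called \emph{admissible}.

Let $V$ be a finite-dimensional real vector space with a nondegenerate symmetric form $S\cdot S'$. The unreduced model corresponds to
\[
S=(q,r),\qquad S\cdot S'=\tfrac12\big(\langle q,r'\rangle+\langle q',r\rangle\big).
\]
The reductions $r=q\in\R^d$ and $r=q^*\in\CC^{d/2}$ both correspond to $S=q$ in the Euclidean space $V=\R^d$. In all cases, up to a constant per bond,
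\[
\mathcal S=\sum_{n,i}J_i\ln\big|c_i-S(n)\cdot S(n+e_i)\big|,\qquad S\cdot S=1,\qquad c_i=1+\frac1{2K_i}.
\]
If $K_i=1/(4\sinh^2\kappa_i)$, then $c_i=\cosh2\kappa_i$. The field equations are
\begin{gather}\label{field}
\sum_{i=1}^3\sum_{\pm}\frac{J_i\,S(n\pm e_i)}{c_i-S(n)\cdot S(n\pm e_i)}\in\R\,S(n).
\end{gather}
Eliminating the Lagrange multiplier from the $q$-part and from the $r$-part of \eqref{field} gives the two field equations of \cite{V19}. Only the ratios of the $J_i$ matter.

\section{The ansatz}\label{sec:ansatz}

\subsection{Auxiliary system}

Let $P$ and $Q$ be commuting isometries of $V$, so that $P^T=P^{-1}$ and $Q^T=Q^{-1}$, where $T$ denotes the adjoint. For real $b_1,b_2,b_3$ put $H_i=e^{b_i}$, $\alpha_i=\sinh^2b_i$ and
\begin{gather}\label{MN}
M_i=\tfrac12\big(H_iP-H_i^{-1}Q\big),\qquad N_i=\tfrac12\big(H_iP+H_i^{-1}Q\big).
\end{gather}
These operators and their adjoints all commute, and
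\begin{gather}\label{MM}
M_i^TM_i=\alpha_i+A,\qquad A=\tfrac14(P-Q)^T(P-Q).
\end{gather}

Consider a field $S(m)$ on $\mathbb Z^3$. Let $g_1,g_2,g_3$ be the standard basis, and write $S_j=S(m+g_j)$ and $S_{jk}=S(m+g_j+g_k)$. The auxiliary system is
\begin{gather}
M_jS_j-M_kS_k=\nu S,\qquad M_j^TS_k-M_k^TS_j=\nu S_{jk},\label{aux}\\
S\cdot S=1,\qquad S\cdot N_iS_i=I_i,\label{auxI}
\end{gather}
where the scalar $\nu$ depends on the elementary square and the $I_i$ are constants. Unlike the auxiliary system of \cite{V19}, it makes no distinction between $q$ and $r$. The main result is as follows.

\begin{Proposition}\label{main}
Let $S$ solve \eqref{aux}, \eqref{auxI} with pairwise distinct $\alpha_i$ and pairwise distinct $I_i$. Put $J_i=I_j-I_k$.
\begin{enumerate}
\item[\rm(a)] The restriction of $S$ to the lattice generated by $e_i=g_j-g_k$ solves \eqref{field} with $c_i=\cosh(b_j-b_k)$.
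\item[\rm(b)] If $PQ=1$ and $S$ has the period $2(g_1+g_2+g_3)$, then its restriction to the lattice generated by $e_i=g_j+g_k$, taken modulo this period, solves \eqref{field} with $c_i=\cosh(b_j+b_k)$.
\end{enumerate}
If $V$ is Euclidean, the $I_i$ are distinct whenever the $\alpha_i$ are.
\end{Proposition}

\begin{proof}
We first derive identities on one square, using only $\alpha_j\ne\alpha_k$. Apply $M_k$ to the second equation of \eqref{aux} and eliminate $M_kS_k$ by the first. By \eqref{MM},
\begin{gather}\label{corner}
\nu\big(M_kS_{jk}+M_j^TS\big)=(\alpha_j-\alpha_k)S_j .
\end{gather}
Since $\alpha_j-\alpha_k=\sinh(b_j+b_k)\sinh(b_j-b_k)$, the number $\phi=\nu/\sinh(b_j+b_k)$ is finite and nonzero.

Multiply the first equation of \eqref{aux} by $H_jH_kP^T$ and the second by $Q$, and subtract. The terms containing $P^TQ$ cancel, and a Moutard-type equation remains:
\begin{gather}\label{mout}
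H_jS_j-H_kS_k=\phi\big(H_jH_kP^TS-QS_{jk}\big).
\end{gather}
Take its scalar product with $S_j/H_k$. Since $H_jP=N_j+M_j$ and $H_k^{-1}Q=N_k-M_k$, we get
\[
e^{b_j-b_k}-S_j\cdot S_k=\phi\big[I_j-I_k+S_j\cdot\big(M_j^TS+M_kS_{jk}\big)\big].
\]
By \eqref{corner}, this is
\begin{gather}\label{diag1}
\cosh(b_j-b_k)-S_j\cdot S_k=(I_j-I_k)\,\phi .
\end{gather}
The scalar product of \eqref{mout} with $P^TS$ is $I_j-I_k+\nu=\phi\,(H_jH_k-S\cdot PQS_{jk})$, that is,
\begin{gather}\label{diag2}
\cosh(b_j+b_k)-S\cdot PQS_{jk}=(I_j-I_k)/\phi .
\end{gather}
In the Euclidean case the left-hand side of \eqref{diag1} is positive, which proves the last assertion.

Now fix a site $m$ and calculate modulo $\R S(m)$.

(a) By \eqref{diag1}, the denominators in \eqref{field} are nonzero. The coefficient of $S(m\pm e_i)$ is $1/\phi$, evaluated on the square that has this bond as a diagonal. Put $X_j=H_jP^TS(m-g_j)$ and $Y_j=H_j^{-1}QS(m+g_j)$. Equation \eqref{mout} on the squares based at $m-g_k$ and at $m-g_j$ gives, respectively,
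\[
\phi^{-1}S(m+e_i)\equiv X_k-Y_j,\qquad \phi^{-1}S(m-e_i)\equiv Y_k-X_j .
\]
The six right-hand sides add up to zero.

(b) By \eqref{diag2}, the denominators are nonzero and the coefficients equal $\phi$. Apply $P$ to \eqref{mout} on the squares based at $m$ and at $m-e_i$:
\begin{gather*}
\phi\,S(m+e_i)\equiv P\big[H_kS(m+g_k)-H_jS(m+g_j)\big],\\
\phi\,S(m-e_i)\equiv P\big[H_k^{-1}S(m-g_k)-H_j^{-1}S(m-g_j)\big].
\end{gather*}
Each right-hand side sums to zero over $i$.
\end{proof}

Part (a) reproduces restriction \eqref{resK}. Part (b) imposes no relation on the $c_i$.

\subsection{Auxiliary constants and initial data}

To apply part (a) to given admissible couplings, we set
\begin{gather}\label{bt}
m_i=n_k-n_j,\qquad b_i=t+\tfrac23(\kappa_k-\kappa_j),
\end{gather}
so that $b_j-b_k=2\kappa_i$. The free parameter $t$ is used to match the $J_i$.

\begin{Lemma}\label{match}
Let $V$ be Euclidean and the couplings admissible. Let a solution of \eqref{aux}, \eqref{auxI}, with $b_i$ from \eqref{bt}, depend continuously on $t$ in an open interval. At any $t$ of this interval where
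\begin{gather}\label{JI}
J_1I_1+J_2I_2+J_3I_3=0,
\end{gather}
its restriction to $m_i=n_k-n_j$ solves \eqref{field} with the given couplings.
\end{Lemma}

\begin{proof}
The $b_i$ are distinct, so $\alpha_j=\alpha_k$ only when $b_j+b_k=0$. This happens at three values of $t$, and for one pair at a time. The denominators in \eqref{field} are at least $c_i-1>0$. By Proposition~\ref{main}(a) and continuity, \eqref{field} therefore holds on the whole interval with $J_i'=I_j-I_k$ in place of $J_i$.

Identity \eqref{diag1} for a pair with $\alpha_j\ne\alpha_k$ shows that $J'\ne0$. Hence $(1,1,1)$ and $(I_1,I_2,I_3)$ are independent. Under \eqref{JI}, both $J$ and $J'$ are orthogonal to these two vectors, so they are proportional.
\end{proof}

Condition \eqref{JI} can be met for an open set of initial data.

\begin{Proposition}\label{cauchy}
Let $V$ be Euclidean, $P-Q$ invertible and the couplings admissible. Take any unit vector $S^0$ and any $v^0$ with $v^0\cdot A^{-1}v^0<1$. Then, for some $t$, system \eqref{aux}, \eqref{auxI} has a solution on all of $\mathbb Z^3$ with $S(0)=S^0$ and $M_iS(g_i)\in v^0+\R S^0$, whose restriction solves \eqref{field} with the given couplings.
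\end{Proposition}

The proof, which gives an explicit recursion for $S$, is in Appendix~\ref{app}.

\section{Explicit solutions}\label{sec:sol}

\subsection{Real solitons}\label{sec:real}

We use the soliton wave function of the lattice KdV equation (cf.\ \cite{NAH09}), together with a residue argument familiar from the theory of self-consistent potentials \cite{DKMM88}. The facts we need are proved below.

Let $0<\lambda_1<\dots<\lambda_N$, let the $p_i$ be real with $|p_i|>\lambda_N$, and let $E_a^0>0$. Define $E_a(m)$, $x_a(m)$ and $\chi(m,z)$ by
\begin{gather}
E_a=E_a^0\prod_{i=1}^3\Big(\frac{p_i+\lambda_a}{p_i-\lambda_a}\Big)^{m_i},\qquad
x_a+\sum_{l=1}^N\frac{2\lambda_lE_l}{\lambda_a+\lambda_l}\,x_l=1,\label{Ex}\\
\chi(m,z)=1-\sum_{a=1}^N\frac{2\lambda_aE_ax_a}{z+\lambda_a}.\label{chi}
\end{gather}
The linear system is uniquely solvable, because $E_a>0$ and the Cauchy matrix $\big(1/(\lambda_a+\lambda_l)\big)$ is positive definite. Note that $\chi(m,\lambda_a)=x_a$.

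Let $\mathcal W(m)$ be the space of rational functions $f$ that are finite at infinity, have no poles other than simple ones at the points $-\lambda_a$, and satisfy
\[
\operatorname*{res}_{z=-\lambda_a}f=-2\lambda_aE_a(m)f(\lambda_a).
\]
By the unique solvability of \eqref{Ex}, every such $f$ equals $f(\infty)\chi(m,\cdot)$. Multiplication by $p_j+z$ turns the residue conditions at $m+g_j$ into those at $m$, and multiplication by $p_j-z$ does the opposite. It follows that
\begin{gather}\label{lin}
(p_j+z)\chi_j-(p_k+z)\chi_k=\nu\chi,\qquad
(p_j-z)\chi_k-(p_k-z)\chi_j=\nu\chi_{jk}.
\end{gather}
Indeed, the left-hand sides lie in $\mathcal W(m)$ and $\mathcal W(m+g_j+g_k)$, and they have the same value $\nu$ at infinity.

Suppose that $M_i$ and $M_i^T$ act on a component of $S$ as multiplication by numbers $h_i$ and $\tilde h_i$ with $h_i\tilde h_i=p_i^2-z^2\ne0$. Then \eqref{lin} says that
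\begin{gather}\label{comp}
\chi(m,z)\prod_{i=1}^3\Big(\frac{p_i+z}{h_i}\Big)^{m_i}
\end{gather}
solves this component of \eqref{aux}, with $\nu$ independent of $z$. To treat \eqref{auxI}, we sum the residues of $\chi(m',z)\chi(m,-z)/z$, which gives
\begin{gather}\label{res}
\chi(m,0)\chi(m',0)+2\sum_{a=1}^N\big[E_a(m)+E_a(m')\big]x_a(m)x_a(m')=1 .
\end{gather}

Now regard $V=\CC^{N+1}$ as a real Euclidean space, and take
\[
Q=P^{-1}=\diag\big(e^{\ii\vartheta_0},\dots,e^{\ii\vartheta_N}\big),\qquad
\pi/2\ge\vartheta_0>\vartheta_1>\dots>\vartheta_N\ge0 .
\]
If $\vartheta_N=0$, we assume that all $b_i\ne0$. With signs $\epsilon_i=\pm1$, put
\begin{gather}
h_{ai}=\sinh(b_i-\ii\vartheta_a),\qquad p_i=\epsilon_i\sqrt{\sinh^2b_i+\sin^2\vartheta_0},\nonumber\\
\lambda_a=\sqrt{\sin^2\vartheta_0-\sin^2\vartheta_a}.\label{par}
\end{gather}
The $h_{ai}$ are the eigenvalues of $M_i$, and $|h_{ai}|^2=p_i^2-\lambda_a^2>0$ for $a=0,\dots,N$. By \eqref{comp}, the vector with components
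\begin{gather}
S^{(0)}=\chi(m,0)\prod_{i=1}^3\Big(\frac{p_i}{h_{0i}}\Big)^{m_i},\nonumber\\
S^{(a)}=2\sqrt{E_a^0}\;x_a(m)\prod_{i=1}^3\Big(\frac{p_i+\lambda_a}{h_{ai}}\Big)^{m_i},\qquad a=1,\dots,N,\label{sol}
\end{gather}
solves \eqref{aux}. Since $|S^{(0)}|^2=\chi(m,0)^2$ and $|S^{(a)}|^2=4E_ax_a^2$, identity \eqref{res} with $m'=m$ gives $S\cdot S=1$. Next, $\operatorname{Re}\coth(b_i-\ii\vartheta_a)=\sinh b_i\cosh b_i/(p_i^2-\lambda_a^2)$, so
\[
\begin{aligned}
S\cdot N_iS_i=\sinh b_i\cosh b_i\bigg[&\frac{\chi(m,0)\chi(m+g_i,0)}{p_i}\\
&+\sum_{a=1}^N\frac{4E_a(m)x_a(m)x_a(m+g_i)}{p_i-\lambda_a}\bigg].
\end{aligned}
\]
By \eqref{res} with $m'=m+g_i$, the bracket equals $1/p_i$. Thus \eqref{auxI} holds with $I_i=\sinh b_i\cosh b_i/p_i$.

For $\epsilon_i=\sign J_i$, condition \eqref{JI} becomes
\begin{gather}\label{root}
\sum_{i=1}^3\frac{|J_i|\sinh b_i\cosh b_i}{\sqrt{\sinh^2b_i+\sin^2\vartheta_0}}=0 .
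\end{gather}
Its left-hand side increases with $t$ from $-\infty$ to $+\infty$, so there is exactly one root.

Two components can be made real. If $\vartheta_N=0$, then $S^{(N)}$ is real. If $\vartheta_0=\pi/2$, then $p_i/h_{0i}=\ii\epsilon_i$, so $S^{(0)}$ is real on the plane $m_1+m_2+m_3=0$. In the latter case \eqref{root} reads $\sum_i|J_i|\sinh b_i=0$, and $b_i$ can vanish at the root only if $|J_j\sinh2\kappa_k|=|J_k\sinh2\kappa_j|$. Lemma~\ref{match} now gives the following.

\begin{Proposition}\label{solitons}
Let the couplings be admissible and $N\ge1$. Choose any $E_a^0>0$ and any $\pi/2\ge\vartheta_0>\dots>\vartheta_N>0$. Put $\epsilon_i=\sign J_i$, and let $m_i$ and $b_i$ be given by \eqref{bt}, with $t$ the root of \eqref{root}. Then \eqref{sol}, with \eqref{Ex}, \eqref{chi} and \eqref{par}, is an $N$-soliton solution of \eqref{field} by unit vectors in $\CC^{N+1}$.

For $\vartheta_0=\pi/2$ it lies in $\R^{2N+1}$. If, moreover, the three numbers $|J_i/\sinh2\kappa_i|$ are distinct, one may also take $\vartheta_N=0$, and the solution lies in $\R^{2N}$.
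\end{Proposition}

For $N=1$ write $\lambda=\lambda_1$, $E_1=e^{2\xi}$ and $\Theta=\lambda\tanh\xi$. Then
\begin{gather}\label{one}
(z+\lambda)\chi=z-\Theta,\qquad \nu=p_j-p_k-\Theta_j+\Theta_k .
\end{gather}
The two components of $S$ are $\tanh\xi$ and $\sech\xi$, multiplied by unimodular plane waves. By \eqref{diag1}, the bond energies vary across the soliton. For the two-component vectors of \cite{V19} and generic admissible couplings, Proposition~\ref{solitons} gives a kink when $r=q\in\R^2$ and two-soliton solutions when $r=q^*\in\CC^2$.

\subsection{Elliptic waves}

The planar case $r=q\in\R^2$ is the one singled out in the conclusion of \cite{V19}. It has periodic waves analogous to the elliptic states of anisotropic spin chains \cite{GZ85,Ve87}. Take $P=1$ and $Q=\diag(1,-1)$, so that
\[
M_i=\diag(\sinh b_i,\cosh b_i),\qquad N_i=\diag(\cosh b_i,\sinh b_i).
\]
We use Jacobi functions of modulus $\gamma\in(0,1)$. Choose real $\zeta_i$, continuous in $b_i$, with $\cn\zeta_i=\tanh b_i$ and $\sn\zeta_i=\epsilon_i/\cosh b_i$, and put
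\begin{gather}\label{ell}
S=\epsilon_1^{m_1}\epsilon_2^{m_2}\epsilon_3^{m_3}\,(\dn\xi,\ \gamma\sn\xi),\qquad \xi=\xi_0+\sum_im_i\zeta_i .
\end{gather}
The addition formulae give
\begin{gather*}
\dn\xi\,\dn(\xi+\zeta)+\gamma^2\cn\zeta\,\sn\xi\,\sn(\xi+\zeta)=\dn\zeta,\\
\dn\xi\,\sn(\xi+\zeta)-\cn\zeta\,\sn\xi\,\dn(\xi+\zeta)=\sn\zeta\,\cn\xi .
\end{gather*}
The first identity yields \eqref{auxI} with $I_i=\epsilon_i\sqrt{\cosh^2b_i-\gamma^2}$. The second yields
\[
\det\big(S(m),\,M_iS(m\pm g_i)\big)=\pm\gamma\cn\xi ,
\]
independently of $i$. Hence the two equations \eqref{aux} hold with some coefficients $\nu$ and $\nu'$. As in the derivation of \eqref{corner}, $\nu'M_kS_{jk}+\nu M_jS=(\alpha_j-\alpha_k)S_j$. Taking the determinant with $S_j$ gives $(\nu'-\nu)\cn(\xi+\zeta_j)=0$, so $\nu'=\nu$ by continuity in $\xi_0$.

Condition \eqref{JI} becomes
\begin{gather}\label{rootell}
f_\gamma(t):=\sum_i\epsilon_iJ_i\sqrt{\cosh^2b_i-\gamma^2}=0 .
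\end{gather}
Let $t_0$ be the root of $\sum_i|J_i|\sinh b_i=0$, and choose the signs so that $\epsilon_iJ_ib_i\ge0$ at $t_0$. Then $f_1(t_0)=0$. If no $b_i$ vanishes there, $f_1'(t_0)=\sum_i|J_i|\cosh b_i>0$. If $b_i=0$, both one-sided derivatives are at least $|J_j|\cosh b_j+|J_k|\cosh b_k-|J_i|$, which is positive by \eqref{resJ}. So $f_1$ changes sign at $t_0$, and $f_\gamma$ has a root for all $\gamma$ close to $1$. We have proved the following.

\begin{Proposition}\label{waves}
Let the couplings be admissible. Whenever \eqref{rootell} holds, formulae \eqref{ell} and \eqref{bt} define a solution of \eqref{field} by unit vectors in $\R^2$, with arbitrary $\xi_0$. For suitable signs $\epsilon_i$, equation \eqref{rootell} has a root $t$ for every modulus $\gamma<1$ sufficiently close to $1$.
\end{Proposition}

\subsection{Solitons beyond the admissible couplings}\label{sec:free}

Suppose now that the $K_i$ are not all equal and cannot be written in the form \eqref{resK}. Write $c_i=\cosh2\kappa_i$, choosing the signs of the $\kappa_i$ so that they are pairwise distinct, and put
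\begin{gather}\label{bfree}
b_i=\kappa_j+\kappa_k-\kappa_i .
\end{gather}
Then $c_i=\cosh(b_j+b_k)$ and the $\alpha_i$ are distinct. The failure of \eqref{resK} gives $b_i\ne0$. After a cyclic relabelling, $\alpha_1$ is the smallest of the $\alpha_i$. We shall construct a solution of the auxiliary system with period $g_1+g_2+g_3$ and apply Proposition~\ref{main}(b).

For large $\delta>0$ define
\begin{gather}\label{pdark}
p_i^2=\cosh^2b_i+\delta,\qquad p_1<0<p_2,p_3,\qquad \lambda=\sqrt{-p_1p_2-p_2p_3-p_3p_1}.
\end{gather}
Here $\lambda^2\sim\delta$ is positive, and $p_i^2-\lambda^2=(p_i+p_j)(p_i+p_k)>0$. Moreover, $\prod_i(p_i+\lambda)=\prod_i(p_i-\lambda)$. Hence the function
\begin{gather}\label{Theta}
\Theta=\lambda\tanh\xi,\qquad \xi=\xi_0+\frac12\sum_im_i\ln\frac{p_i+\lambda}{p_i-\lambda},
\end{gather}
of \eqref{one} has the required period.

The exponential factors in \eqref{comp} must be periodic too. For real $u\ne0$ put
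\[
h_i(u)=\tfrac12(H_i/u-u/H_i),\qquad C=\tfrac12(u+1/u),\qquad z^2=C^2+\delta,
\]
so that $h_i(u)h_i(1/u)=\cosh^2b_i-C^2=p_i^2-z^2$. We need two solutions of
\begin{gather}\label{per}
\prod_i(p_i+z)=\prod_ih_i(u).
\end{gather}
The two numbers $\prod_i(p_i\pm z)$ have the same product as the two numbers $\prod_ih_i(u^{\pm1})$. If the sums also agree, then \eqref{per} holds for one choice of the sign of $z$. Equality of the sums reads
\begin{gather}\label{cubic}
s\,\big(C^2-\cosh^2b_1\big)+p_1(p_1+p_2)(p_1+p_3)=R(C),\qquad s=p_1+p_2+p_3,
\end{gather}
where $R(C)=\frac12\big[\prod_ih_i(u)+\prod_ih_i(1/u)\big]$ is an odd polynomial in $C$, independent of $\delta$. Setting $u=H_1$ gives
\[
\omega:=R(\cosh b_1)=\tfrac12\prod_i\sinh(b_1+b_i)\ne0 .
\]
As $\delta\to\infty$, we have $s\to\infty$ and $p_1(p_1+p_2)(p_1+p_3)=O(\delta^{-1/2})$. Dividing \eqref{cubic} by $s$, we see that it has real roots $C_\pm\to\pm\cosh b_1$, and that $s(C_\pm^2-\cosh^2b_1)\to\pm\omega$. So, for large $\delta$, the numbers $C_\pm^2$ exceed $1$ and differ from each other and from all $\cosh^2b_i$. They give real solutions $(u_\pm,z_\pm)$ of \eqref{per} with $h_i(u_\pm)h_i(1/u_\pm)\ne0$.

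Let $q=(q_+,q_-)$ and $r=(r_+,r_-)$. Let $Q=P^{-1}$ multiply $q_\pm$ by $u_\pm$ and $r_\pm$ by $1/u_\pm$. Put
\begin{gather}
q_\pm=\pm\frac{(z_\pm-\Theta)\,W_\pm}{C_+^2-C_-^2},\qquad r_\pm=\frac{z_\pm+\Theta}{W_\pm},\qquad
W_\pm=\prod_{i=1}^3\Big(\frac{p_i+z_\pm}{h_i(u_\pm)}\Big)^{m_i}.\label{dark}
\end{gather}
Up to constant factors, these components have the form \eqref{comp} at $z=z_\pm$ and $z=-z_\pm$, with $\chi$ replaced by its multiple $z-\Theta$. Thus \eqref{aux} holds. The field has period $g_1+g_2+g_3$, and $\langle q,r\rangle=1$.

It remains to check that the $I_i$ are constant and to find their differences. Let $D=\Theta_i-\Theta$. The addition formula for $\tanh$ gives $\Theta\Theta_i+p_iD=\lambda^2$, whence
\[
(p_i+z)(z-\Theta_i)(z+\Theta)=(p_i+z)\big(z^2-\lambda^2\big)+\big(p_i^2-z^2\big)D .
\]
Therefore, for a Laurent polynomial $X$,
\[
S\cdot X(Q)S_i=\mathrm{const}+\frac{B(u_+)-B(u_-)}{2(C_+^2-C_-^2)}\,D,
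\]
where $B(u)=X(u)h_i(1/u)+X(1/u)h_i(u)$ and the constant depends on neither $m$ nor $\xi_0$. For $X(Q)=N_i$ we have $B=\sinh2b_i$, so \eqref{auxI} holds. For $X=1$ we have $B=2C\sinh b_i$. Using this case at the site $m+g_j+g_k$, together with periodicity, we get
\[
S\cdot S_{jk}=\mathrm{const}+\frac{\sinh b_i}{C_++C_-}\,(\Theta-\Theta_{jk}).
\]
On the other hand, \eqref{lin} implies $\nu[(p_k+z)\chi_{jk}+(p_j-z)\chi]=(p_j^2-p_k^2)\chi_j$. At $z=\infty$ this is $\nu(p_j+p_k+\Theta-\Theta_{jk})=\alpha_j-\alpha_k$, so \eqref{diag2} becomes
\[
c_i-S\cdot S_{jk}=\frac{I_j-I_k}{\sinh(b_j-b_k)}\,(p_j+p_k+\Theta-\Theta_{jk}).
\]
Since $\Theta-\Theta_{jk}$ varies with $\xi_0$, comparison of the last two displayed formulae gives
\[
I_j-I_k=-\frac{\sinh b_i\,\sinh(b_j-b_k)}{C_++C_-}\ne0 .
\]
Proposition~\ref{main}(b) now applies. Modulo the period, $g_j+g_k=-g_i$. As \eqref{field} is invariant under $n\to-n$, we may set $m_i=n_i$.

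\begin{Proposition}\label{free}
Let $K_1,K_2,K_3$ be any positive numbers that are not all equal and do not satisfy \eqref{resK}. Define $b_i$ by \eqref{bfree}, and let
\[
J_i=\sinh b_i\,\sinh(b_j-b_k).
\]
Then, for every sufficiently large $\delta$ and every real $\xi_0$, formulae \eqref{pdark}--\eqref{dark} with $m_i=n_i$ give a nonsingular dark soliton of the model \eqref{action} with $q,r\in\R^2$.
\end{Proposition}

Restriction \eqref{resK} is not necessary for real unit spins either. Take \eqref{sol} with $N=1$, $\vartheta_1=0$, $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,1)$, $0<b_1<b_2<b_3$ and
\[
\cos^2\vartheta_0=\frac{\cosh b_1\cosh b_2\cosh b_3}{\cosh(b_1+b_2+b_3)} .
\]
This choice makes $\prod_ih_{0i}$ real. The shift by $g_i$ changes $\xi$ by $\epsilon_i\eta_i$, where $\sinh\eta_i=\sin\vartheta_0/\sinh b_i$. For fixed $b_2<b_3$, the difference $\eta_1-\eta_2-\eta_3$ tends to $+\infty$ as $b_1\to0$ and is negative at $b_1=b_2$, so it vanishes for some $b_1$ in between. The shift by $g_1+g_2+g_3$ then multiplies each component of $S$ by $\pm1$, and Proposition~\ref{main}(b) gives a soliton on the unit sphere of $\CC\oplus\R=\R^3$. The numbers $2\kappa_i=b_j+b_k$ satisfy strict triangle inequalities, so \eqref{resK} fails.

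Restriction \eqref{resJ} behaves differently. Consider a family of solutions of \eqref{field} of the form
\[
S(n)=X(n)+Y(n)\tanh\xi(n)+Z(n)\sech\xi(n),\qquad \xi(n)=\xi_0+\sum_in_i\eta_i ,
\]
where $\xi_0$ ranges over $\R$, the vectors $X$, $Y$, $Z$ do not depend on $\xi_0$, and the $\eta_i$ are real and nonzero with zero sum. We call it a \emph{simple soliton} if
\[
S(n)\cdot S(n+e_i)=A_i+B_i\big[\tanh\xi(n+e_i)-\tanh\xi(n)\big]
\]
with constants $A_i$ and $B_i\ne0$. Examples are the solutions of Proposition~\ref{free}, and those of Proposition~\ref{solitons} with $N=1$ and distinct $\alpha_i$.

\begin{Proposition}\label{nec}
If the model has a simple soliton, for any $V$ and any $K_i$, then $J_1+J_2+J_3=0$.
\end{Proposition}

\begin{proof}
For $e=\pm e_i$, put $c_e=c_i$ and let $w_e$ be the coefficient of $S(n+e)$ in \eqref{field}. Finding the multiplier by a scalar product with $S(n)$, we rewrite \eqref{field} as
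\[
\sum_ew_eS(n+e)=\Big[\sum_ec_ew_e-2(J_1+J_2+J_3)\Big]S(n).
\]
This identity extends meromorphically to complex $\xi_0$. Let $\xi(n)\to\ii\pi/2$. The six vectors $S(n+e)$ stay bounded, while every product $S(n)\cdot S(n+e)$ has a pole. Hence $S(n)$ is unbounded and all $w_e\to0$. The left-hand side tends to zero, so the bracket must do so too.
\end{proof}

\section{Conclusion}

The discrete Neumann system with the matrices \eqref{MN} solves the model \eqref{action} in two ways. Restriction to a plane gives real unit-spin solutions for all admissible couplings. A periodic reduction gives solitons that violate \eqref{resK}. Of the two restrictions of \cite{V19}, only \eqref{resJ} is thus necessary for simple solitons.

The results have some limits. Our solutions complement those of \cite{V19} and do not contain them. The construction gives at most $d/2$ solitons for spins in $\R^d$, and we do not know whether more are possible. In Proposition~\ref{free} the ratios of the $J_i$ are tied to the $K_i$, and the case $K_1=K_2=K_3$ is not covered. We make no claim that the full system \eqref{field} is integrable.

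\appendix

\section{Consistency of (\ref{aux}) and proof of Proposition~\ref{cauchy}}\label{app}

The maps below are the discrete Neumann maps \cite{MV91,Ve87} composed with rotations. We give a direct proof that they are real, globally defined and commuting.

Since $P-Q$ is invertible, $A$ is positive definite. Put $G=(\alpha+A)^{-1}$ for $\alpha\ge0$, and $G_i=(\alpha_i+A)^{-1}=(M_i^TM_i)^{-1}$. The operator $\Omega=\frac14(QP^T-PQ^T)$ is skew-symmetric, and
\begin{gather}\label{NM}
N_iM_i^T=\sinh b_i\cosh b_i+\Omega .
\end{gather}
To an oriented line $\ell=v+\R S$ with $S\cdot S=1$, assign the functions
\[
\Phi(\alpha)=(S\cdot Gv)^2+(S\cdot GS)(1-v\cdot Gv),\qquad \Lambda(\alpha)=S\cdot\Omega Gv .
\]
They do not depend on the choice of $v\in\ell$. Let $\mathcal M$ be the set of oriented lines with the same $\Phi$ and $\Lambda$ as $\ell^0=v^0+\R S^0$. The assumption on $v^0$ gives $\Phi(\alpha)>0$ for all $\alpha\ge0$. Put $y_i=\sign(J_i)\sqrt{\Phi(\alpha_i)}$.

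Every $\ell\in\mathcal M$ contains exactly one point $v$ with $S\cdot G_iv=y_i$, and the definition of $\Phi$ forces $v\cdot G_iv=1$. Define $F_i\ell=v'+\R S'$ by
\[
S'=M_i^{-1}v,\qquad v'=-M_i^TS .
\]
Then $S'\cdot S'=1$. Using $G_i-G=(\alpha-\alpha_i)G_iG$, we find
\begin{gather*}
(\alpha-\alpha_i)\,S'\cdot GS'=1-v\cdot Gv,\qquad 1-v'\cdot Gv'=(\alpha-\alpha_i)\,S\cdot GS,\\
S'\cdot Gv'=-S\cdot Gv,\qquad S'\cdot\Omega Gv'=S\cdot\Omega Gv .
\end{gather*}
Hence $F_i$ preserves $\Phi$ and $\Lambda$. It is a bijection of $\mathcal M$: to invert it, choose the point $v'$ with $S'\cdot G_iv'=-y_i$ and solve the defining formulae for $S$ and $v$.

Suppose that $\alpha_j\ne\alpha_k$, and let $S_j$ and $S_k$ be the directions of $F_j\ell$ and $F_k\ell$. The points $M_jS_j$ and $M_kS_k$ lie on $\ell$, which gives the first equation of \eqref{aux}. They are distinct, because $G_j-G_k$ is definite, so $\nu\ne0$. Define $S_{jk}$ by the second equation of \eqref{aux}. By \eqref{corner}, the point $M_kS_{jk}$ lies on $F_j\ell$. Since $G_kM_k=(M_k^T)^{-1}$, the two equations \eqref{aux} give
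\[
\nu\,S_j\cdot G_kM_kS_{jk}=S_j\cdot\big(M_k^T\big)^{-1}M_j^TS_k-1=\nu\,S\cdot G_kM_kS_k=\nu y_k .
\]
So $M_kS_{jk}$ is the point of $F_j\ell$ selected by $F_k$, and $F_kF_j\ell=-M_k^TS_j+\R S_{jk}$. Interchanging $j$ and $k$ leaves $S_{jk}$ unchanged and gives $F_jF_k\ell=-M_j^TS_k+\R S_{jk}$. These oriented lines coincide, by the definition of $S_{jk}$. Thus $F_j$ and $F_k$ commute.

Let $S(m)$ be the direction of $F_1^{m_1}F_2^{m_2}F_3^{m_3}\ell^0$, with $b_i$ from \eqref{bt}. It is continuous in $t$. It solves \eqref{aux} when the $\alpha_i$ are distinct, and hence, by continuity, for all $t$. By \eqref{NM}, condition \eqref{auxI} holds with
\[
I_i=y_i\sinh b_i\cosh b_i+\Lambda(\alpha_i).
\]
As $\alpha\to\infty$, we have $\alpha\Phi(\alpha)\to1$ and $\Lambda(\alpha)\to0$. Therefore $\sum_iJ_iI_i\to\pm\infty$ as $t\to\pm\infty$. So \eqref{JI} has a root, and Lemma~\ref{match} completes the proof.

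\begin{thebibliography}{99}

\bibitem{A01} Adler V.E., Discrete equations on planar graphs, \emph{J. Phys. A: Math. Gen.} \textbf{34} (2001), 10453--10460.

\bibitem{BS07} Bobenko A.I., Suris Yu.B., Isothermic surfaces in sphere geometries as Moutard nets, arXiv:math/0610434.

\bibitem{CX12} Cao C., Xu X., A finite genus solution of the H1 model, \emph{J. Phys. A: Math. Theor.} \textbf{45} (2012), 055213.

\bibitem{DNS07} Doliwa A., Nieszporski M., Santini P.M., Integrable lattices and their sublattices II. From the B-quadrilateral lattice to the self-adjoint schemes on the triangular and the honeycomb lattices, arXiv:0705.0573.

\bibitem{DKMM88} Dubrovin B.A., Krichever I.M., Malanyuk T.M., Makhankov V.G., Exact solutions of the time-dependent Schr\"odinger equation with self-consistent potentials, \emph{Soviet J. Particles and Nuclei} \textbf{19} (1988), 252--269.

\bibitem{GZ85} Granovskii Ya.I., Zhedanov A.S., Periodic structures on a quantal spin chain, \emph{Zh. \`Eksp. Teor. Fiz.} \textbf{89} (1985), 2156--2163.

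\bibitem{I82} Ishimori Y., An integrable classical spin chain, \emph{J. Phys. Soc. Japan} \textbf{51} (1982), 3417--3418.

\bibitem{MV91} Moser J., Veselov A.P., Discrete versions of some classical integrable systems and factorization of matrix polynomials, \emph{Comm. Math. Phys.} \textbf{139} (1991), 217--243.

\bibitem{NAH09} Nijhoff F.W., Atkinson J., Hietarinta J., Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, \emph{J. Phys. A: Math. Theor.} \textbf{42} (2009), 404005.

\bibitem{S15} Suris Yu.B., Billiards in confocal quadrics as a pluri-Lagrangian system, arXiv:1511.06123.

\bibitem{V16} Vekslerchik V.E., Solitons of a vector model on the honeycomb lattice, arXiv:1610.03242.

\bibitem{V19} Vekslerchik V.E., Explicit solutions for a nonlinear vector model on the triangular lattice, \emph{SIGMA} \textbf{15} (2019), 028, 17 pages, arXiv:1812.06465.

\bibitem{Ve87} Veselov A.P., Integration of the stationary problem for a classical spin chain, \emph{Theoret. and Math. Phys.} \textbf{71} (1987), 446--450.

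\end{thebibliography}

\end{document}
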